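\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Egalitarian and Proportional Sharing without a Prescribed Index:\\ A Classification of Efficient Extension Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An efficient extension operator turns benchmark solutions for TU-games into efficient solutions.
Funaki, Koriyama, and Nakada characterize the egalitarian and the proportional operator by requiring that a player's payoff depend only on her benchmark payoff and a prescribed index: the surplus in one case and a ratio in the other.
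We let the index be an arbitrary continuous function of the whole game and the whole benchmark allocation, chosen separately for each benchmark.
For three or more players, we determine all operators that satisfy this requirement and equality for equal surplus, assuming neither equal treatment nor continuity of the operator.
The egalitarian and proportional operators can then be characterized without specifying an index, and the earlier theorem follows under weaker hypotheses.
We also obtain characterizations for every covariant benchmark, including the Banzhaf, Myerson, and Aumann--Dr\`eze values.
\end{abstract}

\section{Introduction}
\subsection{Motivation and overview}

The payoffs recommended by a solution for cooperative games with transferable utility (TU-games) need not add up to the worth of the grand coalition.
There are two usual remedies.
Equal surplus sharing (ESS) adds the same amount to every payoff, and proportional sharing (PS) multiplies every payoff by the same factor.

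\citet{fkn} treat these remedies as operators on benchmark solutions and characterize each by three axioms.
Two of them, equal treatment and equality for equal surplus, are common to both characterizations.
The third says that a player's payoff is determined by her benchmark payoff and one number shared by all players, which we call an \emph{index}.
For ESS, the index is the difference between the worth of the grand coalition and the total benchmark payoff.
For PS, it is their ratio.
Thus the difference or ratio in the conclusion is already present in the hypothesis, and the theorem does not say which operators other indices would support.

We answer this question by assuming only that \emph{some} continuous index exists.
It may depend on the worths of all coalitions and on the entire benchmark allocation, and it may change with the benchmark.
We also drop equal treatment.
Our main result, Theorem \ref{thm:main}, determines all the operators that remain when there are at least three players.
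Each multiplies the benchmark payoffs by a common factor and adds lump sums.
If benchmarks are unrestricted, the factor is a constant.
If benchmarks have positive totals, the factor and the total lump sum move along a monotone curve in the plane, and every such curve can occur.
ESS and PS correspond to a vertical and a horizontal line.

The theorem of \citet{fkn} follows, for any number of players, on smaller domains and with a weaker axiom in place of equality for equal surplus (Corollary \ref{cor:fkn}).
Moreover, the two operators can be identified without prescribing an index (Corollary \ref{cor:two}).
Among the operators that treat equals equally and leave efficient allocations unchanged, only ESS remains when benchmarks are unrestricted.
When totals are positive, ESS and PS are the only homogeneous and differentiable ones.

The classification for general indices is sharp: it fails for two players, for two-dimensional indices, and for discontinuous indices.
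Two further results complement it.
Theorem \ref{thm:cov} characterizes ESS and PS for every single covariant benchmark.
Theorem \ref{thm:any} determines exactly which functions of the two totals, continuous or not, can replace the difference or the ratio and still single out an operator.

\subsection{Related literature}

The framework is that of \citet{fkn}, whose Section 6.1 asks which operators arise from other situational axioms or from relaxing equal treatment.
Their situational axioms come from \citet{fk}, who work with a fixed benchmark and also derive weighted surplus sharing and shifted proportional division by relaxing equal treatment.
In both papers the index is prescribed.

Joint characterizations of equal and proportional sharing go back to \citet{moulin}.
For the division of a nonnegative surplus, he shows that any three of separability, no advantageous reallocation, additivity, and path independence leave only these two methods, while pairs of the axioms give families of compromises.
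Our index axiom is related to his separability, and equality for equal surplus to no advantageous reallocation.
Corollary \ref{cor:two} is in the spirit of his results, and we do not claim that the compromise formulas appearing there are new.
Payoffs that depend on an agent's own claim and a common parameter also define the parametric rules of \citet{young} and \citet{stovall}.
Here, however, the parameter may depend on the whole game, and payoffs are not assumed to be continuous, monotone, or bounded.

Several of our tools are borrowed.
The reduction to Cauchy's equation in Lemma \ref{lem:cauchy} is standard; see \citet{jms} and \citet{casajus}.
Continuity is a familiar way to prevent one number from encoding several \citep{mr}.
We parametrize monotone curves as in \citet{minty}, and Section \ref{sec:cov} adapts the average property used by \citet{yc}.
The main new step is Proposition \ref{prop:straight}, which derives affine payoffs from the mere existence of an index.

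Section \ref{sec:pre} fixes notation, and Section \ref{sec:main} presents the classification.
Section \ref{sec:cov} treats covariant benchmarks.
Section \ref{sec:disc} discusses discontinuous indices and convex combinations, and Section \ref{sec:end} concludes.
All proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

Fix $N=\{1,\ldots,n\}$ with $n\ge2$.
For $x\in\R^n$ and $S\subseteq N$, write $x(S)=\sum_{k\in S}x_k$.
Let $e_i$ be the $i$th unit vector and $\one=(1,\ldots,1)$.
The TU-games $v:2^N\to\R$, $v(\emptyset)=0$, form a Euclidean space $\V^N$.
Let $\V^N_+=\{v\in\V^N\mid\sum_{k\in N}v(\{k\})>0\}$.
We treat two settings together:
\begin{itemize}
\item[] the \emph{unrestricted setting}, where $\G=\V^N$ and $I=\R$;
\item[] the \emph{positive setting}, where $\G=\V^N_+$ and $I=(0,\infty)$.
\end{itemize}
Put $\Omega=\{x\in\R^n\mid x(N)\in I\}$.
A \emph{solution} is a map $\varphi:\G\to\R^n$, and it is \emph{efficient} if $\sum_{k}\varphi_k(v)=v(N)$ for all $v$.
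A \emph{benchmark} is a map $f:\G\to\Omega$, and we write $F(v)=\sum_kf_k(v)$ for its total.
The set of all benchmarks is denoted by $\F$ in the unrestricted setting and by $\F_+$ in the positive setting.

An \emph{efficient extension operator} $\Phi$ in a set $\D$ of benchmarks assigns an efficient solution $\Phi(f)$ to each $f\in\D$.
The leading examples are
\[
ESS_i(f)(v)=f_i(v)+\frac{v(N)-F(v)}{n},\qquad PS_i(f)(v)=\frac{v(N)}{F(v)}f_i(v),
\]
the second being defined in the positive setting.
\citet{fkn} impose two axioms on $\Phi$ and one of two axioms on each solution $\varphi=\Phi(f)$.

\begin{itemize}
\item[] \textbf{Equal treatment (ET)}: If $f\in\D$ and $f_i=f_j$ on $\G$, then $\Phi_i(f)=\Phi_j(f)$.

\item[] \textbf{Equality for equal surplus (EES)}: If $f,f'\in\D$ and $v\in\G$ satisfy $F(v)=F'(v)$ and $f_i(v)=f'_i(v)$, then $\Phi_i(f)(v)=\Phi_i(f')(v)$.

\item[] \textbf{$f$-Individualistic property for equal surplus ($f$-IES)}: If $v(N)-F(v)=w(N)-F(w)$ and $f_i(v)=f_i(w)$, then $\varphi_i(v)=\varphi_i(w)$.

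\item[] \textbf{$f$-Individualistic property for equal ratio ($f$-IER)}: If $v(N)/F(v)=w(N)/F(w)$ and $f_i(v)=f_i(w)$, then $\varphi_i(v)=\varphi_i(w)$.
\end{itemize}

\begin{theorem}[\citealt{fkn}, Theorem 2]\label{thm:fkn}
An efficient extension operator $\Phi$ in $\F$ (resp.\ $\F_+$) satisfies (ET) and (EES), and every $\Phi(f)$ satisfies ($f$-IES) (resp.\ ($f$-IER)), if and only if $\Phi=ESS$ (resp.\ $\Phi=PS$).\footnote{The original writes $\Phi:\F_+\to\F_+$. Since a game in $\V^N_+$ may have $v(N)\le0$, no efficient solution belongs to $\F_+$, so we do not restrict the sign of the total of $\Phi(f)$. Our proofs do not use Theorem \ref{thm:fkn}.}
\end{theorem}

\section{Extension operators with an arbitrary index}\label{sec:main}

Both ($f$-IES) and ($f$-IER) say that a player who knows her benchmark payoff needs to learn only one public number to compute her final payoff.
We keep this requirement and leave the number unspecified.

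\begin{itemize}
\item[] \textbf{$f$-Individualistic property for equal index ($f$-IEI)}:
There is a continuous function $\tau:\G\times\Omega\to\R$ such that, for all $v,w\in\G$ and $i\in N$,
\begin{equation}\label{eq:iei}
\tau(v,f(v))=\tau(w,f(w))\ \text{ and }\ f_i(v)=f_i(w)\quad\Longrightarrow\quad\varphi_i(v)=\varphi_i(w).
\end{equation}
\end{itemize}

We call $\tau$ an \emph{index}.
The indices of different benchmarks need not be related.
An index is \emph{aggregate} if $\tau(v,x)$ depends only on $(x(N),v(N))$.
The axioms ($f$-IES) and ($f$-IER) prescribe the aggregate indices $v(N)-x(N)$ and $v(N)/x(N)$.
We also use a weakening of (EES), whose premise asks the benchmarks to agree for all players.

\begin{itemize}
\item[] \textbf{Locality (L)}: If $f,f'\in\D$ and $f(v)=f'(v)$, then $\Phi(f)(v)=\Phi(f')(v)$.
\end{itemize}

A domain $\D$ is \emph{rich} if it contains the stand-alone benchmark $f^0(v)=(v(\{i\}))_{i\in N}$ and the constant benchmarks $c^x(v)=x$, $x\in\Omega$.
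In particular, $\F$ and $\F_+$ are rich.

\begin{definition}\label{def:schedule}
A \emph{schedule} is a pair of functions $\alpha:\R\to\R$ and $\beta:\R\to\R^n$ such that $\alpha$ and $B=\sum_k\beta_k$ are nondecreasing and $\alpha(t)+B(t)=t$ for all $t$.
In the unrestricted setting, $\alpha$ is also required to be constant.
The associated \emph{schedule operator} is
\begin{equation}\label{eq:schedule}
\Phi_i(f)(v)=\alpha(t)f_i(v)+\beta_i(t),\quad\text{where $t$ solves }\ \alpha(t)F(v)+B(t)=v(N).
\end{equation}
\end{definition}

The equation has exactly one solution $t$, as we check in Appendix \ref{app:main}.
The individual lump sums $\beta_i$ are restricted only through their sum and may be discontinuous.
ESS has $\alpha(t)=1$ and $\beta_i(t)=(t-1)/n$, while PS has $\alpha(t)=t$ and $\beta_i(t)=0$.

\begin{theorem}\label{thm:main}
In either setting, let $\Phi$ be an efficient extension operator in a rich domain $\D$.
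\begin{itemize}
\item[(1)] Let $n\ge3$. Then $\Phi$ satisfies (EES), and $\Phi(f)$ satisfies ($f$-IEI) for every $f\in\D$, if and only if $\Phi$ is a schedule operator.
\item[(2)] Let $n\ge2$. Then $\Phi$ satisfies (L), and $\Phi(f)$ satisfies ($f$-IEI) with an aggregate index for every $f\in\D$, if and only if $\Phi$ is a schedule operator.
\end{itemize}
The schedule is uniquely determined by $\Phi$.
\end{theorem}

The proof has three parts.
First, the indices of the constant benchmarks force $\Phi(f)(v)$ to depend only on $f(v)$ and $v(N)$.
Second, the index of $f^0$ forces payoffs to be affine in $f(v)$ once the totals $(F(v),v(N))$ are fixed, with coefficients that stay constant along a straight line in the plane of totals.
This is the main difficulty, since without (ET) the index itself need not be aggregate.
Third, two such lines cannot cross.
In the whole plane they are therefore parallel, and in a half-plane their slopes and intercepts are ordered in the same way.

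Adding (ET) makes the lump sums equal.

\begin{corollary}\label{cor:et}
A schedule operator in a rich domain satisfies (ET) if and only if $\beta_i=B/n$ for all $i$.
In the unrestricted setting, these operators are exactly
\[
\Phi_i(f)(v)=a\,ESS_i(f)(v)+(1-a)\frac{v(N)}{n},\qquad a\in\R.
\]
In the positive setting, they correspond one-to-one to the nondecreasing $1$-Lipschitz functions $\alpha:\R\to\R$.
\end{corollary}

Prescribing the index gives a stronger form of Theorem \ref{thm:fkn}.

\begin{corollary}\label{cor:fkn}
For every $n\ge2$, Theorem \ref{thm:fkn} holds in every rich domain and with (L) in place of (EES).
\end{corollary}

To identify the two operators without prescribing the index, we ask that an allocation that is already efficient be left alone.

\begin{itemize}
\item[] \textbf{$f$-No intervention ($f$-NI)}: If $F(v)=v(N)$, then $\varphi(v)=f(v)$.
\end{itemize}

A solution is \emph{homogeneous} if $\varphi(\lambda v)=\lambda\varphi(v)$ for all $\lambda>0$.

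\begin{corollary}\label{cor:two}
Let $n\ge3$ and let $\D$ be rich.
Consider the efficient extension operators in $\D$ that satisfy (ET) and (EES) and for which every $\Phi(f)$ satisfies ($f$-IEI) and ($f$-NI).
\begin{itemize}
\item[(1)] In the unrestricted setting, ESS is the only one.
\item[(2)] In the positive setting, those with $\Phi(f^0)$ homogeneous are exactly
\begin{equation}\label{eq:cap}
\Phi_i(f)(v)=\rho f_i(v)+\frac{v(N)-\rho F(v)}{n},\qquad\rho=\operatorname{median}\Bigl\{r_-,\frac{v(N)}{F(v)},r_+\Bigr\},
\end{equation}
for constants $-\infty\le r_-\le1\le r_+\le\infty$.
Those with $\Phi(f^0)$ homogeneous and differentiable are exactly ESS and PS.
\end{itemize}
\end{corollary}

Examples 1 and 2 of \citet{fkn} show that (L) cannot be omitted from Theorem \ref{thm:main}(2).
The next two examples, valid in both settings, show that part (1) is sharp.

\begin{example}\label{ex:two}
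Let
\[
\Phi_i(f)(v)=f_i(v)+\bigl(1+f_i(v)^2\bigr)\tau(v,f(v)),\qquad\tau(v,x)=\frac{v(N)-x(N)}{\sum_k(1+x_k^2)}.
\]
This operator is efficient and satisfies (ET), (L), ($f$-NI), and ($f$-IEI).
When $F(v)=1$ and $v(N)=2$, player 1's gain is a bounded nonconstant function of $f(v)$, so it is not affine.
Hence $\Phi$ is not a schedule operator, and (EES) cannot be weakened to (L) in part (1).
For $n=2$ the two axioms coincide, so part (1) is false for two players.
\end{example}

\begin{example}\label{ex:dim}
Let
\[
\Phi_i(f)(v)=ESS_i(f)(v)+\bigl(v(N)-F(v)\bigr)\Bigl(f_i(v)-\frac{F(v)}{n}\Bigr).
\]
This operator is efficient and satisfies (ET), (EES), and ($f$-NI).
It equals $v(N)f_i(v)$ when $F(v)=1$, so its schedule could only be that of PS.
Hence it is not a schedule operator.
Yet \eqref{eq:iei} holds for the two-dimensional index $(x(N),v(N))$, and also for its composition with a Borel injection $\R^2\to\R$.
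Thus the index must be both one-dimensional and continuous.
\end{example}

\section{Efficient extension of covariant benchmarks}\label{sec:cov}

Rich domains contain constant benchmarks, which players may not find plausible.
We now dispense with them.
Identify $z\in\R^n$ with the additive game $S\mapsto z(S)$.
A benchmark $f\in\F$ is \emph{covariant} if $f(\lambda v+z)=\lambda f(v)+z$ for all $v\in\V^N$, $\lambda>0$, and $z\in\R^n$.
Examples are the Banzhaf value and all other semivalues, the Myerson value for a fixed network, and the Aumann--Dr\`eze value for a fixed partition.

No covariant benchmark has $f_i=f_j$ for $i\ne j$, so (ET) is vacuous for such benchmarks.
We use the first of the following axioms in its place.

\begin{itemize}
\item[] \textbf{$f$-Average property ($f$-AP)}: If $f_i(v)=F(v)/n$, then $\varphi_i(v)=v(N)/n$.
\item[] \textbf{$f$-Zero property ($f$-Z)}: If $f_i(v)=0$, then $\varphi_i(v)=0$.
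\end{itemize}

In the domains of Theorem \ref{thm:fkn}, ($f$-AP) follows from efficiency, (ET), and (EES), by comparing $f$ with the benchmark $(F/n)\one$.

\begin{theorem}\label{thm:cov}
Let $n\ge3$ and let $f$ be covariant.
\begin{itemize}
\item[(1)] An efficient solution on $\V^N$ satisfies ($f$-AP), ($f$-NI), and ($f$-IEI) if and only if it is $ESS(f)$.
\item[(2)] Take $\G=\{v\in\V^N\mid F(v)>0\}$ and $I=(0,\infty)$.
An efficient solution on $\G$ satisfies ($f$-AP), ($f$-NI), ($f$-IEI), and ($f$-Z) if and only if it is $PS(f)$.
\end{itemize}
\end{theorem}

No axiom here compares two benchmarks, so part (1) characterizes the ESS operator in \emph{every} domain of covariant benchmarks.
The benchmark need not be linear, continuous, or anonymous, and it may depend on $v(N)$.
By comparison, the fixed-benchmark result of \citet{fk}, as stated in \citet[Theorem 1]{fkn}, requires $f$ to be anonymous and independent of $v(N)$, which excludes the Banzhaf value.

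Covariance cannot simply be omitted.
If $f$ is twice the Shapley value, the surplus $-v(N)$ determines both totals.
The solution in Example \ref{ex:dim} then satisfies ($f$-AP), ($f$-NI), and even ($f$-IES), but differs from $ESS(f)$.

\section{Discussions}\label{sec:disc}

\subsection{Aggregate indices without continuity}

Let $\sigma:I\times\R\to\R$ be any function, and let ($f$-I$\sigma$) denote condition \eqref{eq:iei} for $\tau(v,x)=\sigma(x(N),v(N))$.
We can say exactly when this axiom yields a characterization like Theorem \ref{thm:fkn}.
Call $h:\R\to\R$ \emph{$\mathbb{Q}$-affine} if $h-h(0)$ is additive.

\begin{theorem}\label{thm:any}
In either setting, let $n\ge3$ and let $\D$ be rich.
An efficient extension operator in $\D$ satisfies (ET) and (L), and every $\Phi(f)$ satisfies ($f$-I$\sigma$), if and only if each nonempty level set $\Lambda$ of $\sigma$ lies in the graph of a $\mathbb{Q}$-affine function $h_\Lambda$ such that
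\[
\Phi_i(f)(v)=\frac1n\,h_\Lambda\bigl(nf_i(v)\bigr)\quad\text{whenever }(F(v),v(N))\in\Lambda.
\]
Exactly one operator satisfies these axioms if and only if the affine hull over $\mathbb{Q}$ of each nonempty level set is the graph of a function defined on all of $\R$.
\end{theorem}

All these operators satisfy (EES), so the same statement holds with (EES) in place of (L).

\subsection{Convex combinations of ESS and PS}

\citet[Section 6.1]{fkn} mention $\lambda ESS+(1-\lambda)PS$, $0<\lambda<1$, as a candidate for characterization by a different situational axiom.
For $n\ge3$, no choice of a continuous index achieves this.
The operator is neither ESS nor PS and has every property in Corollary \ref{cor:two}(2) other than ($f$-IEI), so it violates ($f$-IEI) for some $f$.

\section{Concluding remarks}\label{sec:end}

The difference and the ratio need not be written into the axioms for ESS and PS.
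With at least three players, equality for equal surplus and the existence of one continuous index already confine an operator to an explicit family, in which the two methods are singled out by standard properties.

Our results cover rich domains and covariant benchmarks, not all domains.
In particular, like \citet{fkn}, we allow individual benchmark payoffs to be negative, and our proofs use this freedom.
We have not treated domains in which every benchmark payoff must be nonnegative.

\begin{center}
\Large{\textbf{Appendix}}
\end{center}
\appendix
\numberwithin{equation}{section}

\section{Rules with an index}\label{app:rules}

We use two classical facts \citep{aczel}: an additive function $\R\to\R$ that is continuous at a point is linear, and a continuous function on an interval that preserves midpoints is affine.

Let $R\subseteq\R^2$ be nonempty, open, and convex, and let
\[
W=\{(x,Y)\in\R^n\times\R\mid(x(N),Y)\in R\}.
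\]
For $p=(X,Y)\in R$, put $H_p=\{(x,Y)\mid x(N)=X\}$.
A \emph{rule} is a map $\psi:W\to\R^n$ with $\sum_k\psi_k(x,Y)=Y$.
An \emph{index} for $\psi$ is a continuous function $\theta:W\to\R$ such that
\[
\psi_i(x,Y)=\gamma_i\bigl(x_i,\theta(x,Y)\bigr)
\]
for some functions $\gamma_i$, each defined on the pairs that occur on the right-hand side.
Then
\begin{equation}\label{eq:sum}
Y=\sum_{k\in N}\gamma_k\bigl(x_k,\theta(x,Y)\bigr)\qquad\text{on }W.
\end{equation}

\begin{lemma}\label{lem:level}
Let $\theta$ be an index for $\psi$, and let $\theta(x^0,Y^0)=t$.
\begin{itemize}
\item[(i)] There are an open box $Q\ni x^0$ and a continuous $G:Q\to\R$ with $G(x^0)=Y^0$ such that, for $x\in Q$, we have $(x,G(x))\in W$, $\theta(x,G(x))=t$, and $G(x)=\sum_k\gamma_k(x_k,t)$.
Each $\gamma_i(\cdot,t)$ is continuous on its domain, which is open.
\item[(ii)] If $\gamma_i(\xi,t)=a\xi+b_i$ for all $i\in N$ and $\xi\in\R$, then
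\[
\theta^{-1}(t)=\{(x,Y)\in W\mid Y=a\,x(N)+b(N)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:sum}, $\theta(x,\cdot)$ is injective for each $x$.
Being continuous on an interval, it is strictly monotone.
Hence, for small $\varepsilon>0$, the number $t$ lies strictly between $\theta(x^0,Y^0-\varepsilon)$ and $\theta(x^0,Y^0+\varepsilon)$.
This remains true for all $x$ in a small open box $Q\ni x^0$ with $Q\times[Y^0-\varepsilon,Y^0+\varepsilon]\subseteq W$.
So each $x\in Q$ has a unique $G(x)\in[Y^0-\varepsilon,Y^0+\varepsilon]$ with $\theta(x,G(x))=t$.
The function $G$ is bounded and its graph is closed in $Q\times\R$, so it is continuous.
The formula for $G$ is \eqref{eq:sum}.
Varying only $x_i$ shows that $\gamma_i(\cdot,t)$ is defined and continuous near $x^0_i$, and $(x^0,Y^0)$ was an arbitrary point of $\theta^{-1}(t)$.

(ii) Let $P$ be the set on the right-hand side.
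By \eqref{eq:sum}, $\theta^{-1}(t)\subseteq P$.
This subset is nonempty and closed in $P$.
It is open in $P$ by (i), since $G(x)=a\,x(N)+b(N)$.
As $P$ is convex, the two sets are equal.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $n\ge3$, $X\in\R$, and $g_1,\ldots,g_n:\R\to\R$.
If $\sum_kg_k(x_k)$ is constant on $\{x\mid x(N)=X\}$, then there is an additive function $A$ with $g_i=A+g_i(0)$ for all $i$.
\end{lemma}

\begin{proof}
Take $i\ne j$ and $\xi,\eta,h\in\R$.
Using a third coordinate, choose $x$ with $x_i=\xi$, $x_j=\eta+h$, and $x(N)=X$.
Comparing $x$ with $x+h(e_i-e_j)$ gives $g_i(\xi+h)-g_i(\xi)=g_j(\eta+h)-g_j(\eta)$.
Thus this increment is a function $A(h)$ of $h$ alone, and $A$ is additive.
\end{proof}

Call $p\in R$ \emph{straight} if there are $a\in\R$ and $b\in\R^n$ such that $p$ lies on the chord
\[
\ell=\{(X,Y)\in R\mid Y=aX+b(N)\}
\]
and $\psi(x,Y)=ax+b$ on $\bigcup_{q\in\ell}H_q$.
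The coefficients $(a,b)$ are determined by the restriction of $\psi$ to $H_p$, because each $x_i$ takes all real values there.

\begin{proposition}\label{prop:straight}
Let $\psi$ be a rule with an index $\theta$.
Every $p\in R$ is straight under each of the following assumptions:
\begin{itemize}
\item[(a)] $n\ge3$, and each $\psi_i(x,Y)$ depends only on $(x_i,x(N),Y)$;
\item[(b)] $n\ge2$, and $\theta(x,Y)$ depends only on $(x(N),Y)$;
\item[(c)] $n\ge3$, and $\psi_i(x,Y)=Y/n$ whenever $x_i=x(N)/n$.
\end{itemize}
Under (b) or (c), the set $\bigcup_{q\in\ell}H_q$ is a level set of $\theta$.
Under (c), $b_1=\cdots=b_n$.
\end{proposition}

\begin{proof}
\textbf{(a)} By Lemma \ref{lem:cauchy}, for each $p\in R$ there are an additive function $A_p$ and a vector $b(p)$ such that
\[
\psi_i(x,Y)=A_p(x_i)+b_i(p)\qquad\text{on }H_p.
\]
Let $O$ be the set of $p\in R$ for which $\theta$ is not constant on $H_p$.
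It is open, because $\theta$ is continuous and $H_q$ is a small translate of $H_p$ when $q$ is near $p$.

\medskip\noindent\emph{Step 1: every $p\notin O$ is straight.}
Let $t$ be the value of $\theta$ on $H_p$.
Then $\gamma_i(\cdot,t)=A_p+b_i(p)$ on $\R$.
By Lemma \ref{lem:level}(i), $A_p$ is continuous and hence linear.
Lemma \ref{lem:level}(ii) shows that $p$ is straight.

\medskip\noindent\emph{Step 2: for each connected component $C$ of $O$, there are a player $k$ and constants $a$ and $(b_j)_{j\ne k}$ such that, for all $q=(X',Y')\in C$,}
\begin{equation}\label{eq:frozen}
A_q(\xi)=a\xi\ \ (\xi\in\R),\qquad b_j(q)=b_j\ \ (j\ne k),\qquad b_k(q)=Y'-aX'-\sum_{j\ne k}b_j.
\end{equation}

Let $p=(X,Y)\in O$.
Since $n\ge3$, any two coordinates vary independently on $H_p$.
The nonconstant function $\theta|_{H_p}$ can therefore be a function of $x_i$ alone for at most one $i$.
Choose $k$ so that it is not a function of $x_j$ alone for any $j\ne k$.

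Fix $j\ne k$.
There are $(z,Y),(z',Y)\in H_p$ and $t\in\R$ with $z_j=z'_j$ and $\theta(z,Y)<t<\theta(z',Y)$.
For $q=(X',Y')$ and $\xi\in\R$, put
\[
u=(\xi-z_j)e_j+(X'-X-\xi+z_j)e_k.
\]
By continuity, there are an open neighborhood $U\subseteq O$ of $p$ and an open interval $J\ni z_j$ such that
\[
\theta(z+u,Y')<t<\theta(z'+u,Y')\qquad\text{for all }q\in U,\ \xi\in J.
\]
The segment joining these two points lies in $H_q$, has $j$th coordinate $\xi$ throughout, and contains a point where $\theta=t$.
Hence
\[
A_q(\xi)+b_j(q)=\gamma_j(\xi,t)\qquad\text{for all }q\in U,\ \xi\in J.
\]
The right-hand side is continuous in $\xi$ and does not depend on $q$.
So $A_q$ is linear, and its slope and $b_j(q)$ are constant on $U$.

Intersect these neighborhoods over $j\ne k$.
On the intersection \eqref{eq:frozen} holds, the formula for $b_k$ coming from $\sum_i\psi_i=Y'$.
Near each point of this intersection, $k$ is the only player $i$ for whom $b_i(\cdot)$ is not constant.
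Thus $k$, $a$, and $(b_j)_{j\ne k}$ are uniquely determined and locally constant on $O$.
They are therefore constant on $C$.

\medskip\noindent\emph{Step 3: every $p\in O$ is straight.}
Let $p=(X,Y)$ lie in the component $C$, which is open, and take $k$ and $a$ from Step 2.
Put $p(h)=(X+h,Y+ah)$.
The coefficients in \eqref{eq:frozen} do not change along this line, so it suffices to show that $p(h)\in C$ whenever $p(h)\in R$.

Suppose not.
Then there is $h^*\ne0$ such that $p(h^*)\in R\setminus C$ and $p(h)\in C$ for all $h$ in $K=\{\lambda h^*\mid0\le\lambda<1\}$.
Since $C$ is closed in $O$, we have $p(h^*)\notin O$.
Fix $j\ne k$ and any $(x,Y)\in H_p$, and let
\[
\omega(h)=(x+he_j,\,Y+ah)\in H_{p(h)}.
\]
We claim that $\theta\circ\omega$ is locally constant on $K$.
Take $h_0\in K$, put $t=\theta(\omega(h_0))$, and let $G$ be given by Lemma \ref{lem:level}(i) at $\omega(h_0)$.
For $h$ near $h_0$, the point $(x+he_j,G(x+he_j))$ has index $t$, and its pair of totals lies in $C$.
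By \eqref{eq:frozen}, $\gamma_j(x_j+h,t)=a(x_j+h)+b_j$.
The formula for $G$ now gives
\[
G(x+he_j)=G(x+h_0e_j)+a(h-h_0)=Y+ah.
\]
So this point is $\omega(h)$, which proves the claim.

By continuity, $\theta(x,Y)=\theta(\omega(h^*))$.
The right-hand side does not depend on $x$, because $p(h^*)\notin O$.
Thus $\theta$ is constant on $H_p$, contradicting $p\in O$.

\medskip
\textbf{(b)} Let $p=(X,Y)$ and $(x^0,Y)\in H_p$, and put $t=\theta(x^0,Y)$.
Take $G$ from Lemma \ref{lem:level}(i), and let $g(h)=G(x^0+he_1)-Y$ for small $|h|$.
Then $\theta=t$ on $H_p$ and on $H_{(X+h,Y+g(h))}$.
Given $i$ and $\xi$, choose $(x,Y)\in H_p$ with $x_i=\xi$.
Applying \eqref{eq:sum} to $(x,Y)$ and $(x+he_i,Y+g(h))$ gives
\[
\gamma_i(\xi+h,t)-\gamma_i(\xi,t)=g(h).
\]
Splitting an arbitrary $h$ into small steps shows that the left-hand side is independent of $i$ and $\xi$ for every $h\in\R$.
It is thus additive in $h$, and it is continuous at $0$, so it equals $ah$ for some $a$.
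Lemma \ref{lem:level}(ii) completes this case.

\medskip
\textbf{(c)} Let $p=(X,Y)$ and $t=\theta((X/n)\one,Y)$.
Apply Lemma \ref{lem:level}(i) at this point, and choose an open interval $J\ni X/n$ with $J^n\subseteq Q$.
For $\eta\in J$, put $Y_\eta=G(\eta\one)$.
By (c), $\gamma_k(\eta,t)=Y_\eta/n$ for all $k$.

Fix $\eta\in J$ and distinct players $i,j,k$.
Let $x^\delta=\eta\one+\delta(e_i-e_j)$, so that $(x^\delta,Y_\eta)\in W$ for all $\delta\in\R$.
The set $\Delta=\{\delta\mid\theta(x^\delta,Y_\eta)=t\}$ is closed and contains $0$.
It is also open.
Indeed, if $\delta'$ is near a point of $\Delta$, Lemma \ref{lem:level}(i) gives $Y'$ with $\theta(x^{\delta'},Y')=t$.
The $k$th coordinate of $x^{\delta'}$ is its average $\eta$, so $Y'/n=\gamma_k(\eta,t)=Y_\eta/n$.
Hence $\Delta=\R$, and \eqref{eq:sum} gives
\[
\gamma_i(\eta+\delta,t)+\gamma_j(\eta-\delta,t)=2Y_\eta/n\qquad\text{for all }\delta\in\R.
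\]
Any two players can be paired with the same third player in this identity.
So all $\gamma_i(\cdot,t)$ equal one function $\gamma:\R\to\R$, and
\[
\gamma(\eta+\delta)+\gamma(\eta-\delta)=2\gamma(\eta)\qquad(\eta\in J,\ \delta\in\R).
\]
Since $\gamma$ is continuous, $\gamma(\xi)=a\xi+c$ on $J$ for some $a,c$.
The function $d(\xi)=\gamma(\xi)-a\xi-c$ satisfies $d(2\eta-\xi)=-d(\xi)$ for all $\eta\in J$ and $\xi\in\R$.
Hence every $2(\eta-\eta')$ with $\eta,\eta'\in J$ is a period of $d$.
These numbers generate $\R$ as a group, so $d$ is constant, and therefore zero.
Lemma \ref{lem:level}(ii), with $b=c\one$, completes the proof.
\end{proof}

\section{Proofs in Section \ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{If parts.}
Let $(\alpha,\beta)$ be a schedule.
The functions $\alpha$ and $B$ are nondecreasing and add up to the identity, so both are continuous.
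Put $m(X)=1$ in the unrestricted setting and $m(X)=\min\{X,1\}$ in the positive setting.
For $X\in I$ and $t>t'$,
\[
\bigl(\alpha(t)-\alpha(t')\bigr)X+B(t)-B(t')\ge m(X)(t-t').
\]
Hence $\alpha(t)X+B(t)=Y$ has a unique solution $t(X,Y)$.
With $t'=t(X',Y')$, the same inequality gives
\[
m(X)\,|t(X,Y)-t'|\le|Y-Y'|+|\alpha(t')|\,|X-X'|,
\]
so $t(\cdot,\cdot)$ is continuous.
By \eqref{eq:schedule}, the operator is efficient and satisfies (EES), and $t(x(N),v(N))$ is an aggregate index for every $\Phi(f)$.
Moreover,
\begin{equation}\label{eq:read}
\Phi(c^x)(v)=\alpha(v(N))\,x+\beta(v(N))\qquad\text{whenever }x(N)=1,
\end{equation}
so $\Phi$ determines the schedule.

\medskip\noindent\emph{Only if parts.}
In both cases $\Phi$ satisfies (L).

\medskip\noindent\emph{Step 1: reduction to a rule.}
Fix $x\in\Omega$, let $\tau$ be an index for $\Phi(c^x)$, and put $T(v)=\tau(v,x)$.
If $T(v)=T(w)$, then $\Phi(c^x)(v)=\Phi(c^x)(w)$ by \eqref{eq:iei}, and so $v(N)=w(N)$.
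The sets $\G_Y=\{v\in\G\mid v(N)=Y\}$ are convex.
Their images $T(\G_Y)$ are therefore pairwise disjoint intervals, and all but countably many are single points.

Let $v,w\in\G_Y$, and let $v^\varepsilon,w^\varepsilon\in\G$ be obtained by adding $\varepsilon$ to the worth of $N$.
Then $T(v^\varepsilon)=T(w^\varepsilon)$ for all but countably many $\varepsilon$, and continuity gives $T(v)=T(w)$.
Thus $\Phi(c^x)(v)$ depends only on $x$ and $v(N)$; denote it by $\psi(x,v(N))$.
This defines a rule with $R=I\times\R$, and (L) gives
\begin{equation}\label{eq:reduce}
\Phi(f)(v)=\psi(f(v),v(N))\qquad(f\in\D,\ v\in\G).
\end{equation}

\medskip\noindent\emph{Step 2: every point of $R$ is straight.}
For $(x,Y)\in W$, define $v_{x,Y}\in\G$ by $v_{x,Y}(N)=Y$ and $v_{x,Y}(S)=x(S)$ for $S\ne N$.
Then $f^0(v_{x,Y})=x$.
If $\tau^0$ is an index for $\Phi(f^0)$, it follows from \eqref{eq:reduce} that $\theta(x,Y)=\tau^0(v_{x,Y},x)$ is an index for $\psi$.
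In part (1), (EES) for constant benchmarks gives assumption (a) of Proposition \ref{prop:straight}.
In part (2), we choose $\tau^0$ aggregate, which gives assumption (b).

\medskip\noindent\emph{Step 3: construction of the schedule.}
Write $(a(p),b(p))$ and $\ell_p$ for the coefficients and the chord at $p$.
If $q\in\ell_p$, then $q$ has the same coefficients as $p$, and hence the same chord.
So distinct chords are disjoint.
Define $\alpha(t)=a(1,t)$ and $\beta(t)=b(1,t)$.
Then $\alpha(t)+B(t)=t$.
Every chord contains a point $(1,t)$, so by \eqref{eq:reduce} each $(f,v)$ satisfies both equations in \eqref{eq:schedule} for some $t$.

For $t>t'$, the chords through $(1,t)$ and $(1,t')$ are distinct.
Hence the function
\[
X\mapsto\bigl(\alpha(t)-\alpha(t')\bigr)X+B(t)-B(t')
\]
has no zero in $I$.
It is positive at $X=1$, and so on all of $I$.
If $I=\R$, its slope is zero and its intercept is positive.
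If $I=(0,\infty)$, both are nonnegative.
Therefore $(\alpha,\beta)$ is a schedule.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:et}]
Equal lump sums imply (ET).
Conversely, (ET) and \eqref{eq:read} with $x=\one/n$ give $\beta_i=\beta_j$.
If $\alpha$ is the constant $a$, then $B(t)=v(N)-aF(v)$ in \eqref{eq:schedule}, which yields the stated formula.
Finally, $\alpha(t)$ and $t-\alpha(t)$ are both nondecreasing exactly when $\alpha$ is nondecreasing and $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fkn}]
ESS and PS satisfy their respective axioms.
Conversely, follow the proof of Theorem \ref{thm:main}(2) with $\theta(x,Y)=Y-x(N)$ or $\theta(x,Y)=Y/x(N)$.
By Proposition \ref{prop:straight}, $Y-X$ or $Y/X$, respectively, is constant on each chord.
Thus $\alpha=1$ in the first case and $B=0$ in the second.
By Corollary \ref{cor:et}, $\Phi$ is ESS or PS, respectively.
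\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By Theorem \ref{thm:main} and Corollary \ref{cor:et}, each operator under consideration has a schedule with $\beta_i=B/n$.
By \eqref{eq:read} and ($f$-NI) for constant benchmarks, $\alpha(1)=1$.
This proves (1), since $\alpha$ is then constant and ESS has all the listed properties.

For (2), suppose that $\Phi(f^0)$ is homogeneous, so that $\psi(\lambda x,\lambda Y)=\lambda\psi(x,Y)$ for $\lambda>0$.
Fix $t$, and let $t'$ solve $\alpha(t')\lambda+B(t')=\lambda t$.
Comparing $\psi$ on $H_{(1,t)}$ and $H_{(\lambda,\lambda t)}$ gives $\alpha(t')=\alpha(t)$ and $B(t')=\lambda B(t)$.
Since $t'=\alpha(t')+B(t')$,
\[
\alpha\bigl(\alpha(t)+\lambda B(t)\bigr)=\alpha(t)\qquad\text{for all }\lambda>0.
\]
If $B(t)>0$, then $\alpha$ is thus equal to $\alpha(t)$ on the half-line $(\alpha(t),\infty)$.
Any two such half-lines overlap, so $\alpha(t)$ has the same value $r_+$ for all $t$ with $B(t)>0$.
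Put $r_+=\infty$ if there is no such $t$.
Then $B(t)>0$ exactly when $t>r_+$.
In the same way, there is $r_-\ge-\infty$ such that $B(t)<0$ exactly when $t<r_-$, and $\alpha(t)=r_-$ for these $t$.
As $B(1)=0$, we obtain $r_-\le1\le r_+$ and
\[
\alpha(t)=\operatorname{median}\{r_-,t,r_+\}.
\]
With $\rho$ as in \eqref{eq:cap}, the number $t=\rho+v(N)-\rho F(v)$ has $\alpha(t)=\rho$ and solves the equation in \eqref{eq:schedule}.
This gives \eqref{eq:cap}.
Conversely, each operator \eqref{eq:cap} is a schedule operator, and the formula shows that it satisfies (ET) and ($f$-NI) and that $\Phi(f^0)$ is homogeneous.

If $\Phi(f^0)$ is also differentiable, so is $\alpha(t)=\psi_1(e_1,t)-\psi_2(e_1,t)$.
This forces $r_-=r_+=1$ or $(r_-,r_+)=(-\infty,\infty)$, that is, ESS or PS.
Both $ESS(f^0)$ and $PS(f^0)$ are differentiable.
\end{proof}

\section{Proofs in Sections \ref{sec:cov} and \ref{sec:disc}}

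\begin{proof}[Proof of Theorem \ref{thm:cov}]
The two solutions satisfy their respective axioms.
Conversely, let $\varphi$ satisfy the axioms with index $\tau$.
Fix $v\in\G$ and put $s=v(N)-F(v)$.
If $s=0$, the conclusion at $v$ is ($f$-NI).
Suppose that $s\ne0$, and define the games
\[
w_{x,Y}=x+\frac{Y-x(N)}{s}\bigl(v-f(v)\bigr).
\]
Then $w_{x,Y}(N)=Y$ and $w_{f(v),v(N)}=v$.
Covariance implies $f(0)=0$ and $f(v-f(v))=0$, so $f(w_{x,Y})=x$ whenever $(Y-x(N))/s\ge0$.

Let $R=\{(X,Y)\in I\times\R\mid(Y-X)/s>0\}$.
The rule $\psi(x,Y)=\varphi(w_{x,Y})$ has the index $\theta(x,Y)=\tau(w_{x,Y},x)$, and ($f$-AP) gives assumption (c) of Proposition \ref{prop:straight}.
Apply the proposition at $p=(F(v),v(N))$.
We obtain $a,c,t\in\R$ such that the set
\[
P=\{(x,Y)\in W\mid Y=a\,x(N)+nc\}
\]
contains $H_p$, and $\psi_i(x,Y)=ax_i+c$ and $\theta=t$ on $P$.
In particular, $\varphi_i(v)=af_i(v)+c$ for all $i$.

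(1) Suppose that $a\ne1$.
The line $Y=aX+nc$ then meets the boundary of $R$ at a point $(X^*,X^*)$.
Take any $x$ with $x(N)=X^*$.
The point $(x,X^*)$ is a limit of points of $P$, so $\tau(w_{x,X^*},x)=t$.
By ($f$-NI), $\varphi(w_{x,X^*})=x$.
Since $P$ contains a point with first coordinate $x_1$, ($f$-IEI) gives $x_1=ax_1+c$.
As $x_1$ is arbitrary, this contradicts $a\ne1$.
Hence $a=1$, and efficiency gives $c=s/n$.

(2) The set $H_p$ contains a point with $x_1=0$, so ($f$-Z) gives $c=0$.
Efficiency then gives $a=v(N)/F(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
An operator of the stated form satisfies (ET), (L), and ($f$-I$\sigma$).
It is efficient because $\sum_ih_\Lambda(nx_i)/n=h_\Lambda(x(N))$.

Conversely, ($f$-I$\sigma$) for $f=c^x$ shows that $\Phi(c^x)(v)$ depends only on $x$ and $v(N)$.
So (L) gives \eqref{eq:reduce} for some rule $\psi$.
Fix a nonempty level set $\Lambda$.
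By ($f$-I$\sigma$) for $f^0$ and the games $v_{x,Y}$, there are functions $g_i:\R\to\R$ with $\psi_i(x,Y)=g_i(x_i)$ whenever $(x(N),Y)\in\Lambda$.
Lemma \ref{lem:cauchy}, applied at one point $(X,Y)\in\Lambda$, gives $g_i=A+g_i(0)$ with $A$ additive.
By (ET) for the constant benchmark $(X/n)\one$, all $g_i(0)$ equal one number $c$.
Put $h_\Lambda=A+nc$.
Then $g_i(\xi)=h_\Lambda(n\xi)/n$, and efficiency says that $\Lambda$ lies in the graph of $h_\Lambda$.

The constant benchmarks show that $\Phi$ determines each $h_\Lambda$.
So there is exactly one operator if and only if each $\Lambda$ lies in the graph of exactly one $\mathbb{Q}$-affine function.
Such a graph contains $\Lambda$ if and only if it contains the affine hull of $\Lambda$ over $\mathbb{Q}$.
If the hull has two points with the same first coordinate, no such function exists.
Otherwise, the hull is the graph of a $\mathbb{Q}$-affine function on a $\mathbb{Q}$-affine subspace of $\R$.
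Extending a basis over $\mathbb{Q}$ shows that this function extends to $\R$, and that the extension is unique exactly when the subspace is $\R$.
\end{proof}

\end{document}
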